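\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\breve F}
\newcommand{\bI}{\breve{\mathcal I}}
\newcommand{\bJ}{\breve{\mathcal J}}
\newcommand{\tW}{\widetilde W}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CS}{\mathcal S}
\newcommand{\BM}{\mathbb M}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}
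\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}

\begin{document}

\title[Closed ADLVs and regularity of local models]{Closed affine Deligne--Lusztig varieties of parahoric level and regularity of local models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a split group and a minuscule coweight $\mu$, we prove that Rapoport's formula for $\dim X(\mu,b)_J$ and Grothendieck's conjecture on closures of Newton strata hold at a parahoric level $J$ exactly when the local model is regular. We also compute $\dim X(\mu,b)_J$ for every $b$ at the maximal parahoric and Siegel parahoric levels of $\GSp_{2g}$, and at the levels of $\GL_n$ given by two lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a split connected reductive group over a non-archimedean local field $F$. Write $\bF$ for the completed maximal unramified extension and $\sigma$ for its Frobenius. Take a dominant coweight $\mu$, an element $b\in\bG(\bF)$ and a standard parahoric subgroup $\bJ\subset\bG(\bF)$ of type $J$, and put $\CS_J=\bJ\Adm(\mu)\bJ$. The closed affine Deligne--Lusztig variety of \cite{Rap05} is
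\[
X(\mu,b)_J=\{g\bJ\in\bG(\bF)/\bJ:\ g^{-1}b\sigma(g)\in\CS_J\}.
\]
For minuscule $\mu$ it models the special fiber of a Rapoport--Zink space, and the intersections $\CS_J[b]=\CS_J\cap[b]$ model the Newton strata of a Shimura variety with parahoric level.

The variety $X(\mu,b)_J$ is nonempty precisely when $[b]\in B(\bG,\mu)$ \cite{He16a}, and we consider only such $b$. At hyperspecial level its dimension is
\[
d(\mu,b)=\<\rho,\mu-\nu(b)\>-\tfrac12\dft(b),
\]
as conjectured by Rapoport and proved in \cite{GHKR06,Vi06}. At that level the closure of a Newton stratum is the union of all smaller strata, as conjectured by Grothendieck for $p$-divisible groups \cite{Oo00,Vi13}. Both statements can fail at other levels, and we study the \emph{excess}
\[
\delta_J(\mu,b)=\dim X(\mu,b)_J-d(\mu,b).
\]

For regular $\mu$ and small $b$, the excess was computed at Iwahori level in \cite{HY21,Sad23}, and at any parahoric level, under stronger regularity hypotheses, in \cite{Sad24}. These results do not apply to a minuscule coweight of a simple group of rank at least two, since such a coweight is never regular. The results in the literature for minuscule $\mu$ concern particular cases. They include Siegel threefolds \cite{Yu06}, the Siegel supersingular locus at Iwahori level for even $g$ \cite{GY12}, fully Hodge--Newton decomposable data \cite{GH15,GHN19}, and the cases of extreme dimension \cite{GHR22,HNY24}.

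Our main theorem decides, for every minuscule $\mu$ and every level, whether the two hyperspecial statements survive. Let $\BM_J$ be the local model over $\breve{\mathbb Z}_p$ attached to the root datum of $\bG$, to $\mu$ and to $J$ \cite{PZ13,HPR20}, where $p$ is odd. Let $\ff_J$ be the facet of type $J$.

\begin{theorem}\label{main}
Suppose that $\bG_{\rm ad}$ is simple and that $\mu$ is minuscule and noncentral. The following are equivalent.
\begin{enumerate}[(i)]
\item $\dim X(\mu,b)_J=d(\mu,b)$ for the basic class $[b]\in B(\bG,\mu)$.
\item $\dim X(\mu,b)_J=d(\mu,b)$ for every $[b]\in B(\bG,\mu)$.
\item For $F=\mathbb F_p(\!(t)\!)$ and every $[b]\in B(\bG,\mu)$, the closure of $\CS_J[b]$ is $\bigcup_{[b']\le[b]}\CS_J[b']$.
\item The scheme $\BM_J$ is regular.
\item Either $\ff_J$ is a special vertex, or, up to an automorphism of the affine Dynkin diagram, the vertices of $\ff_J$ lie in the set shown in one column of the following table.
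\end{enumerate}
\[
\begin{array}{c|cccccc}
\text{type}&A_{n-1}&A_{n-1}&B_n\ (n\ge3)&C_n&D_n\ (n\ge4)&D_n\ (n\ge5)\\ \hline
\mu&\varpi_1^\vee&\varpi_k^\vee&\varpi_1^\vee&\varpi_n^\vee&\varpi_1^\vee&\varpi_n^\vee\\
\text{vertices}&\text{all}&\{0,1\}&\{0,n\}&\{0,1\}&\{0,n\}&\{0,1\}
\end{array}
\]
\end{theorem}

The table is the list of split data with semistable reduction found by He, Pappas and Rapoport \cite{HPR20}. So the theorem also shows that a split simple group has only two families of regular local models that are neither smooth nor semistable: vertex $n$ in type $B_n$ and vertex $1$ in type $C_n$.

The second theorem computes the excess at the most commonly used levels outside this list. Let $\bG$ be $\GL_n$ or $\GSp_{2g}$, and let $\nu_j\in[0,1]$ be the slopes of $b$ on the standard representation, listed with multiplicity. Define the integer
\[
a(b)=\sum_j\min(\nu_j,1-\nu_j).
\]

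\begin{theorem}\label{formula}
Let $\mu=(1^k,0^{n-k})$ for $\GL_n$ and $\mu=(1^g,0^g)$ for $\GSp_{2g}$. For every $[b]\in B(\bG,\mu)$ we have $\dim X(\mu,b)_J=d(\mu,b)+\delta$, where
\begin{enumerate}[(i)]
\item $\delta=\lfloor\frac12\min(a(b),n_1,n_2)\rfloor$ if $\bG=\GL_n$ and $\bJ$ is the stabilizer of a chain $\Lambda\supset\Lambda'\supset t\Lambda$ whose steps have lengths $n_1$ and $n_2$, with $t$ a uniformizer;
\item $\delta=\lfloor\frac12a(b)\rfloor$ if $\bG=\GSp_{2g}$ and $\ff_J$ has vertices $0$ and $g$ (Siegel parahoric level);
\item $\delta=\lfloor\frac14\min(a(b),2i,2g-2i)\rfloor$ if $\bG=\GSp_{2g}$ and $\ff_J$ is the vertex $i$ (maximal parahoric level).
\end{enumerate}
\end{theorem}

For basic $b$ we may combine this with uniformization \cite{RZ96}. The supersingular locus of the Siegel modular variety then has dimension $\lfloor g^2/4\rfloor+\lfloor g/2\rfloor$ at Siegel parahoric level. For polarizations of type $(1^{g-i},p^i)$ it has dimension $\lfloor g^2/4\rfloor+\lfloor\min(i,g-i)/2\rfloor$. We do not determine the excess at a general level; see Remark \ref{three}.

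\subsection{Strategy}
We first show that the excess can only grow when $[b]$ decreases (Proposition \ref{mono}). This uses purity of the Newton stratification, as do the arguments of \cite{Vi13,MV20,HNY24}. We then carry the reduction to Levi subgroups of \cite{GHKR06} over to parahoric level. It bounds the excess in terms of the amount by which attracting sets of a torus action jump in dimension on the special fiber of $\BM_J$. On a regular scheme there is no such jump.

For Theorem \ref{formula} we enlarge the group by adding ordinary summands to $b$, and then lower $[b]$. This replaces $b$ by a sum of Lubin--Tate isocrystals, without changing $a(b)$ or decreasing the excess. The jumps can then be counted on a resolution of the kind used for varieties of complexes.

To exclude the levels not in the table, we show that when the excess vanishes, each $W_J$-orbit in $W\mu$ is the vertex set of a face of the weight polytope. This condition is a relative of the component count property of \cite{HPR20}. It leaves only symplectic cases, which are settled by Theorem \ref{formula} and one Deligne--Lusztig variety.

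\section{Preliminaries}

\subsection{Group-theoretic notation}
Fix a split maximal torus $T$ and a Borel subgroup containing it. We have the roots $\Phi$, the Weyl group $W$, the fundamental weights $\varpi_i$ and the half sum $\rho$ of the positive roots. The group $\tW=X_*(T)\rtimes W$ acts on $X_*(T)_{\mathbb R}$, with $t^\lambda$ acting as translation by $\lambda$. A base alcove $\fa$ determines an Iwahori subgroup $\bI$, a length function $\ell$, a Bruhat order and simple reflections. We number these as in Bourbaki, with $s_0$ the affine one.

The level $J$ is a set of simple reflections generating a finite group $\tW_J$, whose image in $W$ is $W_J$. We write ${}^J\tW$ for the set of minimal elements of the cosets $\tW_Jw$. If $\bG_{\rm ad}$ is simple, the vertices of $\ff_J$ are the nodes outside $J$. Any $\tW$-translate of $\ff_J$ can also be used as a level, and it gives an isomorphic variety.

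The set $\Adm(\mu)$ consists of the $w$ with $w\le t^\lambda$ for some $\lambda\in W\mu$. Put $P_\mu=\Conv(W\mu)$. By \cite[\S11]{KR00},
\begin{equation}\label{perm}
y(x)-x\in\Conv\bigl(W(w(x)-x)\bigr)\qquad\text{for }y\le w\text{ and }x\in\fa .
\end{equation}
In particular $w(x)-x\in P_\mu$ for $w\in\Adm(\mu)$.

\subsection{The poset $B(\bG,\mu)$}
Its elements are the $\sigma$-conjugacy classes $[b]$ that have the same Kottwitz point as $t^\mu$ and have Newton point $\nu(b)\le\mu$. The smallest is the basic class and the largest is $[t^\mu]$. All maximal chains from $[b]$ to $[t^\mu]$ have length
\begin{equation}\label{length}
l(b)=\sum_i\bigl\lceil\<\varpi_i,\mu-\nu(b)\>\bigr\rceil=\<\rho,\mu-\nu(b)\>+\tfrac12\dft(b);
\end{equation}
see \cite{Ch00,Ko06} and \cite[Theorem 3.4]{Vi20}. Here $\dft(b)$ is the rank of $\bG$ minus the $F$-rank of the $\sigma$-centralizer of $b$.

\subsection{Affine Deligne--Lusztig varieties}
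For $w\in\tW$ let $X_w(b)=\{g\bI:g^{-1}b\sigma(g)\in\bI w\bI\}$. Its dimension can be computed from $\tW$ alone \cite[Theorem 6.1]{He14}. Hence the excess is independent of $F$, depends only on the adjoint data, and is additive in products. From now on $F=\mathbb F_p(\!(t)\!)$, and $\bG_{\rm der}$ is simply connected. Newton strata are admissible subsets of the loop group, and we normalize dimensions by $\dim\bI=0$. We use the following facts.
\begin{enumerate}[(F1)]
\item $\dim X(\mu,b)_J$ is the maximum of $\dim X_w(b)$ over $w\in\Adm(\mu)\cap{}^J\tW$ \cite[\S3.4]{GH15}.
\item If $J\subset J'$, then $X(\mu,b)_J\to X(\mu,b)_{J'}$ is surjective \cite{He16a}. Thus $\delta_{J'}\le\delta_J$.
\item $\dim(\bI w\bI\cap[b])=\dim X_w(b)+\<2\rho,\nu(b)\>$ \cite[Theorem 2.23]{He16b}.
\item The generic class $[b_w]$ of $\bI w\bI$ is represented by some $y\le w$ \cite[Corollary 5.6]{Vi14}.
\item Each class $[b]$ contains a straight element $w$. The set $\bI w\bI$ is then a single orbit under $\sigma$-conjugation by $\bI$, and its closure meets every class $[b']\le[b]$ \cite[\S\S3--4]{He14}, \cite[\S3]{He16a}.
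\end{enumerate}

The irreducible components of $\CS_J$ are the closures of the sets $\bJ t^\lambda\bJ$ with $\lambda\in W\mu$. Each has dimension $\<2\rho,\mu\>+\dim\bJ$ and generic class $[t^\mu]$. Apply (F3) to all the Iwahori double cosets in $\CS_J$ and use \eqref{length}. This gives
\begin{equation}\label{codim}
\codim\CS_J[b]=l(b)-\delta_J(\mu,b),
\end{equation}
where the left side is the smallest codimension in $\CS_J$ of an irreducible component.

\subsection{Local models}\label{lm}
Let $\mu$ be minuscule. The scheme $\BM_J$ is the closure of the minuscule Schubert variety $\mathrm{Gr}_\mu$ in the Pappas--Zhu affine Grassmannian over $\breve{\mathbb Z}_p$. It is flat and projective, and carries an action of the parahoric group scheme, and hence of $T$. Its special fiber is the admissible locus $\CA_J=\CS_J/\bJ$. It depends only on the adjoint data and is compatible with products \cite{PZ13}, \cite[\S2]{HPR20}.

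Let $M$ be the centralizer of a cocharacter $\chi$ of $T$. The Pappas--Zhu Grassmannian of $M$ is a closed sub-ind-scheme of that of $\bG$, and its underlying space is open and closed in the fixed locus of $\chi$ \cite[\S5]{HR21}.

\section{Recollections and two reductions}

\subsection{Purity and monotonicity}
In this subsection $\mu$ is arbitrary. Let $Y\subset\CS_J$ be an irreducible closed admissible subset with generic class $[b]$. All classes meeting $Y$ are $\le[b]$. We need two forms of purity.
\begin{enumerate}[(P1)]
\item The locus in $Y$ where the class is not $[b]$ is closed, and is empty or of pure codimension one \cite{Vi13}, \cite[Proposition 1]{Ham17}.
\item Suppose that $Y\cap[b']$ has codimension at least $l(b')-l(b)$ in $Y$ for every $[b']$. Then $Y\cap[b'']$ lies in the closure of $Y\cap[b']$ whenever $[b'']\le[b']\le[b]$ \cite[Lemma 5.12]{Vi20}; see \cite[\S2]{MV20} for the present setting.
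\end{enumerate}

\begin{proposition}\label{mono}
If $[b']\le[b]$ in $B(\bG,\mu)$, then $0\le\delta_J(\mu,b)\le\delta_J(\mu,b')$.
\end{proposition}

\begin{proof}
Let $Y$ be the closure of a component of $\CS_J[b]$ of the largest dimension. It is stable under $\sigma$-conjugation by the connected group $\bI$. We first show that

(a) $Y$ meets $[b']$.

Take $w$ as in (F5), a lift $\dot w$, and an element $x_0$ with $x_0^{-1}\dot w\sigma(x_0)\in Y$. The set
\[
\{(g,x\bI)\in\overline{\bI w\bI}\times\overline{\bI x_0\bI}/\bI:\ x^{-1}g\sigma(x)\in Y\}
\]
is closed. Its image in $\overline{\bI w\bI}$ is closed, because the second factor is projective. For $i\in\bI$ the set contains $(i\dot w\sigma(i)^{-1},ix_0\bI)$. So the image contains $\bI w\bI$, hence its closure, hence an element of $[b']$. This proves (a).

Fix $y\in Y\cap[b']$. If the generic class of $Y$ is not $[b']$, then (P1) gives an irreducible divisor through $y$ with a strictly smaller generic class, which is still $\ge[b']$. After at most $l(b')-l(b)$ such steps the generic class is $[b']$. Therefore
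\[
\codim\CS_J[b']\le\codim\CS_J[b]+l(b')-l(b),
\]
and \eqref{codim} gives the second inequality. The first follows by comparing $[b]$ with $[t^\mu]$, for which $d=0$.
\end{proof}

\begin{corollary}\label{equiv}
Conditions (i), (ii) and (iii) of Theorem \ref{main} are equivalent, for any $\mu$.
\end{corollary}

\begin{proof}
Proposition \ref{mono} shows that (i) and (ii) are equivalent. If (ii) holds, then by \eqref{codim} we can apply (P2) to each component of $\CS_J$. This gives (iii).

Assume (iii). We show by induction on $l(b)$ that each component $Y$ of $\CS_J[b]$ has codimension $l(b)$. This is clear for $l(b)=0$. Otherwise choose $[b_1]$ covering $[b]$. Then $Y\subset\overline{Y_1}$ for some component $Y_1$ of $\CS_J[b_1]$. By (P1), $Y$ lies in an irreducible divisor of $\overline{Y_1}$ whose generic class is $<[b_1]$ and $\ge[b]$, hence equal to $[b]$. That divisor is therefore $\overline Y$. So $\codim Y=l(b_1)+1=l(b)$, and (ii) follows from \eqref{codim}.
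\end{proof}

\subsection{Passage to a Levi subgroup}\label{levi}
Let $\mu$ be minuscule. Let $\chi$ be a cocharacter of $T$ with centralizer $M$, and let $N$ be the unipotent group whose set of roots $\Phi_N$ consists of the $\alpha$ with $\<\alpha,\chi\>>0$. Suppose that $b\in M(\bF)$ is basic in $M$. Since $X(\mu,b)$ is nonempty at hyperspecial level, the Iwasawa decomposition gives some $\lambda\in W\mu$ with the same image as $b$ in $\pi_1(M)$. It is unique up to $W_M$, because it is minuscule for $M$. We write $d^M=d^M(\lambda,b)$ for Rapoport's number for $M$.

Let $\ff\in\tW\ff_J$, with parahoric subgroup $K$ and admissible locus $\CA_\ff\subset\bG(\bF)/K$. Let $\Sigma_\ff$ be the set of points of $\CA_\ff$ that lie in $M(\bF)K/K$ and have the same image as $\lambda$ in $\pi_1(M)$. Define
\[
X_\ff^M=\{m\in M(\bF)/(K\cap M(\bF)):\ m^{-1}b\sigma(m)K\in\Sigma_\ff\}.
\]
The \emph{attracting set} of $y\in\Sigma_\ff$ is
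\[
\{z\in\CA_\ff:\ \lim_{s\to0}\chi(s)z=y\}=N(\bF)y\cap\CA_\ff .
\]
Let $\phi(y)$ be its dimension. The attracting set of $t^\lambda$ in $\mathrm{Gr}_\mu$ has dimension
\[
\phi_0=\#\{\alpha\in\Phi_N:\<\alpha,\lambda\>=1\}.
\]

\begin{lemma}\label{jump}
We have
\begin{equation}\label{upper}
\delta_J(\mu,b)\le\max_{\ff}\Bigl(\dim X_\ff^M-d^M+\max_{y\in\Sigma_\ff}\phi(y)-\phi_0\Bigr).
\end{equation}
If $y\in\Sigma_\ff$ is represented by an element that is $\sigma$-conjugate to $b$ in $M(\bF)$, then
\begin{equation}\label{lower}
\delta_J(\mu,b)\ge\phi(y)-\phi_0-d^M.
\end{equation}
\end{lemma}

\begin{proof}
The group $MN(\bF)$ has finitely many orbits on $\bG(\bF)/\bJ$. Each becomes the orbit of the base point after $\ff_J$ is replaced by a suitable translate $\ff$. Consider the part of the affine Deligne--Lusztig variety of level $\ff$ that lies in $MN(\bF)K/K$. Since $\CA_\ff$ is closed and $\chi$-stable, this part maps to $X_\ff^M$. Both inequalities follow once we show that

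(a) the fiber over $m$ has dimension $\phi(b_1K)-\phi_0+d(\mu,b)-d^M$, where $b_1=m^{-1}b\sigma(m)$.

Put $K_N=K\cap N(\bF)$ and $Z=\{n\in N(\bF):nb_1K\in\CA_\ff\}$. The fiber is $f^{-1}(Z)/K_N$, where $f(n)=n^{-1}b_1\sigma(n)b_1^{-1}$. Normalize dimensions in $N(\bF)$ by $\dim K_N=0$. The attracting set of $b_1K$ is $Z/b_1K_Nb_1^{-1}$, so
\[
\dim Z=\phi(b_1K)-\sum_{\alpha\in\Phi_N}\<\alpha,\lambda\>.
\]
Let $\nu$ be the Newton cocharacter of $b$, which is central in $M$. By \cite[\S5.3]{GHKR06}, for every admissible subset $Z$ of $N(\bF)$,
\[
\dim f^{-1}(Z)=\dim Z+\sum_{\alpha\in\Phi_N}\min(\<\alpha,\nu\>,0).
\]
We have $\phi_0=\sum_{\Phi_N}\max(\<\alpha,\lambda\>,0)$ and $\sum_{\Phi_N}\<\alpha,\lambda\>=\sum_{\Phi_N}\<\alpha,\nu\>$. So the fiber has dimension
\[
\phi(b_1K)-\phi_0+\tfrac12\sum_{\alpha\in\Phi_N}\bigl(|\<\alpha,\lambda\>|-|\<\alpha,\nu\>|\bigr).
\]
The last term is $d(\mu,b)-d^M$, because $b$ has the same defect in $M$ as in $\bG$. This proves (a).
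\end{proof}

\section{Explicit computations for types $A$ and $C$}

In this section we prove Theorem \ref{formula}. We refer to its three cases as (i), (ii) and (iii).

\subsection{A resolution of the admissible locus}
In each case the level is given by two lattices. Their reductions modulo $t$ can both be identified with a $T$-module $E=E_1\oplus E_2$, so that the transition maps are the projections $\pr_1$ and $\pr_2$. Put $n_j=\dim E_j$. By \cite{KR00,Go01,Go03}, the points of $\CA_\ff$ are the pairs $(\CF,\CF')$ of subspaces of $E$, of the dimension prescribed by $\mu$, with
\[
\pr_2\CF\subset\CF',\qquad\pr_1\CF'\subset\CF .
\]
In the symplectic cases $E$ carries a symplectic form, and there are further conditions. In case (ii), $E_1$ and $E_2$ are Lagrangian, and so are $\CF$ and $\CF'$. In case (iii), $E_1\perp E_2$, we have $(n_1,n_2)=(2i,2g-2i)$, and $\CF'=\CF^\perp$.

A point of $\CA_\ff$ determines subspaces
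\[
L_1=\pr_1\CF'\subset U_1=\CF\cap E_1,\qquad L_2=\pr_2\CF\subset U_2=\CF'\cap E_2 .
\]
We have $\dim U_1+\dim L_2=\dim\CF=\dim U_2+\dim L_1$. So $U_1/L_1$ and $U_2/L_2$ have the same dimension, which we call the \emph{corank}. It is at most $n_1$, $n_2$, $\dim\CF$ and $\dim E/\CF$.

Let $\widetilde\CA$ be the variety of quadruples $(\CF,\CF',C_1,C_2)$ with $(\CF,\CF')\in\CA_\ff$ and
\[
L_j\subset C_j\subset U_j,\qquad\dim C_1+\dim C_2=\dim\CF .
\]
In the symplectic cases we also require $C_1\oplus C_2$ to be Lagrangian. The inclusions can be rewritten as
\[
C_1\subset\CF\subset E_1\oplus C_2,\qquad C_2\subset\CF'\subset C_1\oplus E_2 .
\]
Choosing the $C_j$ first, we see that $\widetilde\CA$ is a disjoint union of towers of ordinary or Lagrangian Grassmannian bundles. So it is smooth and projective.

The map $\widetilde\CA\to\CA_\ff$ is surjective. This is clear in case (i). In case (ii), $U_2$ and $L_2$ are the annihilators of $L_1$ and $U_1$, so any $C_1$ between $L_1$ and $U_1$ will do. In case (iii), $U_j$ is the orthogonal of $L_j$ in $E_j$. The corank is then an even number $2r$, and the fiber is a product of two Lagrangian Grassmannians, of total dimension $r(r+1)$. In all cases the map is bijective over the open set of corank zero.

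\subsection{Sums of Lubin--Tate isocrystals}\label{LT}
Say that $b$ is of \emph{Lubin--Tate type} if each of its slopes has the form $1/h$ or $1-1/h$. Decompose the isocrystal into simple summands. In the symplectic cases, do this so that the summands come in dual pairs, apart from at most one self-dual summand of rank two. Exactly $a(b)$ summands have a slope other than $0$ and $1$.

Let $M$ be the stabilizer of the decomposition. Let $\chi$ act on the summands with distinct weights $c\in\mathbb Z$, chosen opposite on dual summands. A superscript $c$ denotes the weight space of weight $c$. Rapoport's formula gives dimension zero for each simple summand at hyperspecial level. Applying it to each lattice of the chain, we get $\dim X_\ff^M=0=d^M$.

Let $y=(\CF,\CF')\in\Sigma_\ff$. Then $\CF^c$ and $\CF'^c$ have equal dimension, and their dimension or their codimension in $E^c$ is at most one. So the corank $r_c$ of the $c$-th summand is at most one, and it is zero for the slopes $0$ and $1$. The corank of $y$ therefore satisfies
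\begin{equation}\label{corank}
\sum_cr_c\le R:=\min(a(b),n_1,n_2).
\end{equation}

The weights of $U_j/L_j$ are distinct, so only finitely many fixed points $\tilde y\in\widetilde\CA$ lie over $y$. The preimage of the attracting set of $y$ is the union of their attracting sets. Each of these is an affine space, whose dimension is the number of positive weights of $T_{\tilde y}\widetilde\CA$ \cite{BB73}. For such a point $\tilde y=(\CF,\CF',C_1,C_2)$, put
\[
\epsilon_c=\dim\CF^c-\dim C_1^c-\dim C_2^c=\dim(U_1/C_1)^c-\dim(C_2/L_2)^c .
\]
Then $|\epsilon_c|\le r_c$ and $\sum_c\epsilon_c=0$. In the symplectic cases $\epsilon_{-c}=-\epsilon_c$, and we let $N_\pm$ be the number of $c>0$ with $\epsilon_c=\pm1$.

\begin{lemma}\label{cell}
The attracting set of $\tilde y$ has dimension $\phi_0+\frac12\sum_c\epsilon_c^2$ in case (i), $\phi_0+N_-$ in case (ii), and $\phi_0+N_+$ in case (iii).
\end{lemma}

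\begin{proof}
In the three cases the tangent space has the same weights as
\begin{align*}
\text{(i)}\quad&\Hom(C_1,E_1/C_1)\oplus\Hom(C_2,E_2/C_2)\\
&\quad\oplus\Hom(\CF/C_1,(E_1+C_2)/\CF)\oplus\Hom(\CF'/C_2,(C_1+E_2)/\CF'),\\
\text{(ii)}\quad&\Hom(C_1,E_1/C_1)\oplus S^2(\CF/C_1)^*\oplus S^2(\CF'/C_2)^*,\\
\text{(iii)}\quad&S^2C_1^*\oplus S^2C_2^*\oplus\Hom(\CF/C_1,(E_1+C_2)/\CF).
\end{align*}
In the representation ring $\mathbb Z[z^{\pm1}]$ of $\mathbb G_m$, put $f=[\CF]=[\CF']$ and $e=f-[C_1]-[C_2]=\sum\epsilon_cz^c$. Then $[\CF/C_1]=[C_2]+e$ and $[\CF'/C_2]=[C_1]+e$. In case (ii) we have $[E_1/C_1]=[C_2]^*$. In case (iii) we have $[E_1/C_1]=[C_1]^*$. In both we have $e^*=-e$. Expanding, with $S^2(x+x')=S^2x+xx'+S^2x'$, the three tangent spaces become
\[
f^*([E]-f)-e^*e,\qquad S^2f^*+S^2e^*,\qquad S^2f^*+\Lambda^2e^* .
\]
In each case the first term is the tangent space of $\mathrm{Gr}_\mu$ at $t^\lambda$, which has $\phi_0$ positive weights. Since $\sum\epsilon_c=0$, the coefficients of the positive powers of $z$ in $-e^*e$ add up to
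\[
-\sum_{c<c'}\epsilon_c\epsilon_{c'}=\tfrac12\sum_c\epsilon_c^2 .
\]
This settles case (i). In the symplectic cases $S^2e^*$ and $\Lambda^2e^*$ are $\frac12(-e^*e\mp\sum\epsilon_cz^{2c})$. Their positive parts add up to $\frac12\sum_{c>0}(\epsilon_c^2\mp\epsilon_c)$, which is $N_-$ and $N_+$ respectively.
\end{proof}

\begin{proposition}\label{LTbound}
If $b$ is of Lubin--Tate type, then $\delta_J(\mu,b)\le R/2$ in cases (i) and (ii), and $\delta_J(\mu,b)\le R/4$ in case (iii).
\end{proposition}

\begin{proof}
By \eqref{upper} it suffices to bound $\phi(y)-\phi_0$. By \eqref{corank} we have $\sum\epsilon_c^2\le R$, and in the symplectic cases $N_++N_-\le R/2$. So Lemma \ref{cell} settles cases (i) and (ii).

In case (iii), let $Y$ be an irreducible component of the attracting set of $y$, and let $2r$ be its generic corank. The preimage of the part of $Y$ of corank $2r$ is irreducible of dimension $\dim Y+r(r+1)$. A dense subset of it lies in the attracting set of a single point $\tilde y$. Hence
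\[
\dim Y+r(r+1)\le\phi_0+N_+ .
\]
Take a point $(\CF,\CF',C_1,C_2)$ of this dense subset. Its subspaces meet $E^{>0}=\bigoplus_{c>0}E^c$ in the same dimensions as those of $\tilde y$. The map $\pr_2:\CF/C_1\to C_2$ has kernel $U_1/C_1$, of dimension $r$. It sends $(\CF\cap E^{>0})/(C_1\cap E^{>0})$ into $C_2\cap E^{>0}$. Comparing dimensions gives
\[
r\ge\sum_{c>0}\epsilon_c=N_+-N_- .
\]
Thus $N_+\le R/4+r/2$, and $\dim Y-\phi_0\le R/4+r/2-r(r+1)\le R/4$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
We can enlarge the group by adding an ordinary summand to the isocrystal. In case (i) this is a line of slope $0$ or $1$, which we may add to either $E_1$ or $E_2$. In the symplectic cases it is a plane with slopes $0$ and $1$. In case (ii) it contributes one line to each $E_j$, and in case (iii) we may add it to either $E_j$. The numbers $a(b)$ and $d(\mu,b)$ do not change. Taking direct sums of lattice chains embeds the old affine Deligne--Lusztig variety in the new one. Hence

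(a) adding ordinary summands does not decrease the excess.

\smallskip
\emph{The upper bound.} Consider a simple summand of slope $m/h$, in lowest terms, with $0<m/h<1/2$. Add to it $(m-1)h$ lines of slope $0$. The result is greater than or equal to the isoclinic isocrystal of rank $mh$ and slope $1/h$, and both contribute $m$ to $a(b)$. Treat the slopes above $1/2$ dually. The enlarged class is then greater than or equal to a class of Lubin--Tate type with the same value of $a$.

In cases (i) and (iii), do this twice: once putting all the new summands in $E_2$, and once putting them all in $E_1$. By (a), Proposition \ref{mono} and Proposition \ref{LTbound}, the excess is at most the asserted value.

\smallskip
\emph{The lower bound.} Let $m$ be the asserted value. By Proposition \ref{mono} we may assume $m\ge1$. Put $a'=2m$ in cases (i) and (ii), and $a'=4m$ in case (iii), so that $a'\le\min(a(b),n_1,n_2)$. Let $b'$ have the slope $1/2$ with multiplicity $2a'$ and all other slopes $0$ or $1$. We claim that

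(b) $[b]\le[b']$.

Put $k=\sum\nu_j$. Then $\sum_j\max(\nu_j-\frac12,0)=\frac12(k-a(b))$. So the sum of the $s$ largest slopes of $b$ is at most $\min(s,k,\frac12(s+k-a'))$. This is the corresponding sum for $b'$, which proves (b).

By (a), (b) and Proposition \ref{mono}, we may assume that $b$ is isoclinic of slope $1/2$ and that $n_1=n_2=a'$. Use the notation of \S\ref{LT}, with weights $c=\pm1,\dots,\pm a'/2$. Choose $\ff$ so that each $E_j^c$ is a line, and let $y=(E_1,E_2)$. This point is represented by the element of length zero of $M$ that lies in $[b]$, so \eqref{lower} applies to it.

In cases (i) and (ii), let $I$ be the set of positive weights. In case (iii), let $I$ consist of the positive even weights and the negative odd weights. Let $\tilde y$ be the point over $y$ with $C_j=\bigoplus_{c\in I}E_j^c$. Then $\epsilon_c=-1$ for $c\in I$ and $\epsilon_c=1$ otherwise. By Lemma \ref{cell}, the attracting set of $\tilde y$ has dimension $\phi_0+m$.

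There is an isomorphism $E_1/C_1\to C_2$ that raises weights. In cases (i) and (ii) it can be taken to send weight $-c$ to weight $c$, and in case (ii) it is then symmetric. In case (iii) it can be taken to send weight $c$ to weight $c+1$. Let $\CF/C_1$ be its graph. In cases (i) and (ii), define $\CF'/C_2$ in the same way. This gives a point of corank zero in the attracting set of $\tilde y$. That attracting set therefore maps generically injectively to $\CA_\ff$, and $\phi(y)\ge\phi_0+m$. Now \eqref{lower} gives $\delta_J(\mu,b)\ge m$. \qed

\section{Faces of the weight polytope}

\begin{proposition}\label{faces}
Let $\mu$ be any dominant coweight, and suppose that $\delta_J(\mu,b)=0$ for all $[b]\in B(\bG,\mu)$. Then $\Conv(W_J\lambda)$ is a face of $P_\mu$ for every $\lambda\in W\mu$.
\end{proposition}

\begin{proof}
Put $Q_0=\Conv(W_J\lambda)$. We show that

(a) every face $Q$ of $Q_0$ has the same affine span as some face of $P_\mu$.

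For $s\in J$, let $\alpha_s$ be the linear part of the corresponding simple affine root. We may assume that $\<\alpha_s,\lambda\>\ge0$ for all $s\in J$. Up to $W_J$, we have $Q=\Conv(W_H\lambda)$ for a subset $H\subset J$, each connected component of which contains an $s$ with $\<\alpha_s,\lambda\>>0$. The affine span of $Q$ is $\lambda+V_H$, where $V_H$ is the span of the $\alpha_s^\vee$ for $s\in H$ and has dimension $|H|$.

Order $H$ so that each element either has $\<\alpha_s,\lambda\>>0$ or is adjacent to an earlier one. Let $c\in\tW_H$ be the product in this order. Every left descent $s$ of $c$ has $\<\alpha_s,\lambda\>>0$. So $c$ is minimal in its coset under the stabilizer of $\lambda$ in $\tW_J$, acting on the left. It follows that $w=t^\lambda c$ lies in ${}^J\tW$, satisfies $w\le t^\lambda$, and has length $\<2\rho,\mu\>-|H|$. By (F1) and (F3),
\[
\dim X(\mu,b_w)_J\ge\<2\rho,\mu-\nu(b_w)\>-|H| .
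\]
The excess vanishes, so \eqref{length} gives $l(b_w)\le|H|$.

The vectors $w(x)-x=\lambda+c(x)-x$, for $x\in\fa$, form a nonempty convex open subset of $\lambda+V_H$. This subset lies in $P_\mu$ by \eqref{perm}, and hence in the relative interior of a single face $\Pi$. Let $v$ be the dominant conjugate of one of these vectors. The Newton vector of any $y\in\tW$ is an average of $W$-conjugates of $y(x)-x$. So (F4) and \eqref{perm} give $\nu(b_w)\le v$.

The sum of those $\varpi_i$ with $\<\varpi_i,\mu-v\>=0$ attains its maximum on $P_\mu$ at $v$. The face on which it does so has dimension at most the number of remaining indices. Therefore
\[
\dim\Pi\le\#\{i:\<\varpi_i,\mu-v\>>0\}\le\#\{i:\<\varpi_i,\mu-\nu(b_w)\>>0\}\le l(b_w)\le|H| .
\]
So $\Pi$ spans $\lambda+V_H$, which proves (a).

By (a), $Q_0$ is contained in a face $\Pi_0$ of $P_\mu$ of the same dimension, and every facet of $Q_0$ lies in a facet of $\Pi_0$. Hence $Q_0=\Pi_0$.
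\end{proof}

\begin{corollary}\label{list}
In Theorem \ref{main}, (ii) implies (v).
\end{corollary}

\begin{proof}
By (F2) and Proposition \ref{mono}, the excess also vanishes at the level of each vertex and each edge of $\ff_J$. We apply Proposition \ref{faces} at these levels. We may work with the adjoint group. The barycenter of an orbit is fixed by the group, and it lies in the relative interior of the corresponding face.

For a vertex, the barycenter is $0$. So the orbit is all of $W\mu$, and every edge of $P_\mu$ is parallel to a coroot of the root system of the vertex. As $\mu$ is minuscule, $P_\mu$ has an edge parallel to $\alpha^\vee$ for every long root $\alpha$. So the root system of the vertex contains all long roots. Hence the vertex is special, or is the vertex $n$ in type $B_n$, or the type is $C_n$. In type $C_n$, Theorem \ref{formula}(iii) for basic $b$ leaves only the vertices $0$, $1$, $n-1$ and $n$.

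For an edge, the barycenters lie on a line through $0$. They also lie on the boundary of $P_\mu$, because no orbit spans the whole space. So there are at most two orbits on $W\mu$. We now go through the types.

\emph{Type $A_{n-1}$.} An edge with steps $n_1,n_2$ has $1+\min(k,n-k,n_1,n_2)$ orbits on $W\varpi_k^\vee$. So if $2\le k\le n-2$, any two vertices of $\ff_J$ are adjacent in the diagram, and there are at most two of them.

\emph{Type $B_n$.} The edge $\{0,1\}$ has three orbits. This leaves $\{0,n\}$ and $\{1,n\}$.

\emph{Type $C_n$.} The edge $\{i,j\}$ with $i<j$ has $j-i+1$ orbits. This leaves $\{0,1\}$, $\{n-1,n\}$, and $\{1,2\}$ when $n=3$. In the last case let $\tau\in\Adm(\mu)$ have length zero. The element $w=s_1s_2s_1\tau$ lies in $\Adm(\mu)\cap{}^J\tW$, and $X_w(\tau)$ contains a classical Deligne--Lusztig variety of dimension $3$, as in \cite{GY12}. Since $d(\mu,\tau)=2$, this case is excluded by (F1).

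\emph{Type $D_n$.} For $\varpi_1^\vee$, the edges $\{0,1\}$ and $\{n-1,n\}$ have three orbits. For $\varpi_n^\vee$ and $n\ge5$, the other four edges between special vertices have at least three orbits. The remaining minuscule coweights are related to these by diagram automorphisms.

\emph{Types $E_6$ and $E_7$.} An edge between special vertices has three orbits, of sizes $1,16,10$, in type $E_6$. In type $E_7$ it has four, of sizes $1,27,27,1$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of \S\ref{levi}. The objects $\Sigma_\ff$, $\phi$ and $\phi_0$ make sense for any $M$ and any $\lambda\in W\mu$.

\begin{lemma}\label{regular}
Suppose that $\BM_J$ is regular, and let $\ff\in\tW\ff_J$. Then the local model of $(M,\lambda)$ at the level induced by $\ff$ is regular, its special fiber has underlying set $\Sigma_\ff$, and $\phi=\phi_0$ on $\Sigma_\ff$.
\end{lemma}

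\begin{proof}
The local model $\BM$ of level $\ff$ is isomorphic to $\BM_J$, and $\mathbb G_m$ acts on it through $\chi$. We argue as in \cite{BB73}. At a fixed point, choose an invariant affine neighborhood and a regular system of parameters consisting of homogeneous elements. The parameters of nonzero weight cut out the fixed locus near the point. So the fixed locus is regular and has a graded normal bundle. The dimension of the attracting set of the point is the rank of the positive part of that bundle. It is therefore locally constant on the fixed locus.

Let $\mathbb F$ be the part of the fixed locus that lies in the Grassmannian of $M$ and has the same image as $\lambda$ in $\pi_1(M)$. By \S\ref{lm} it is open and closed in the fixed locus, so it is regular and projective. Its generic fiber is the Schubert variety of $\lambda$ for $M$. Its special fiber has underlying set $\Sigma_\ff$. This is a union of Schubert varieties of $M$, all of which contain the minimal one, so it is connected. Thus $\mathbb F$ is connected and regular, hence integral. It is therefore the closure of its generic fiber, which is the local model of $(M,\lambda)$. Finally, the dimension of the attracting sets is constant on $\mathbb F$, and it equals $\phi_0$ on the generic fiber.
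\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollaries \ref{equiv} and \ref{list}, two implications remain.

\smallskip
\emph{(iv) implies (i).} We first show that

(a) the excess of a superbasic class vanishes for $(\GL_h,\varpi_k^\vee)$ at any level with a regular local model.

If $k=1$ or $k=h-1$, each lattice of the chain lies in a zero-dimensional variety, so the excess is zero. Let $2\le k\le h-2$. Suppose that every step of the lattice chain has length at most $h-2$. Then we can choose two disjoint pairs of basis vectors, each pair meeting two different steps. They give a Levi subgroup $\GL_2\times\GL_2\times\mathbb G_m^{h-4}$ with Iwahori level on both factors $\GL_2$. Choose $\lambda$ to be noncentral on both. The local model of this Levi subgroup has the singularity $x_1y_1=x_2y_2=p$, which is not regular. This contradicts Lemma \ref{regular}. So the level is hyperspecial or has steps $(1,h-1)$. Now (a) follows from \cite{Vi06} or from Theorem \ref{formula}(i).

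Let $b$ be basic, and choose $M$ so that $b$ is superbasic in $M$. Then $M_{\rm ad}$ is a product of groups $\mathrm{PGL}_h$ \cite[\S5.9]{GHKR06}. By Lemma \ref{regular}, $X_\ff^M$ is a closed affine Deligne--Lusztig variety of $(M,\lambda,b)$, and the local model of $M$ is regular. So is the local model of each factor, since regularity descends along faithfully flat maps. By (a) we get $\dim X_\ff^M=d^M$. As $\phi=\phi_0$ on $\Sigma_\ff$, inequality \eqref{upper} gives $\delta_J(\mu,b)\le0$. Equality holds by Proposition \ref{mono}.

\smallskip
\emph{(v) implies (iv).} At a special vertex $\BM_J$ is smooth. If $\ff_J$ has at least two vertices and is covered by the table, then $\BM_J$ is semistable, hence regular, by \cite[Theorem 5.6]{HPR20}. Two vertices remain.

For the vertex $n$ in type $B_n$, the local model is the projective quadric $\sum_{i=1}^nx_iy_i+pz^2=0$ \cite[\S12.7]{HPR20}, which is regular.

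For the vertex $1$ in type $C_n$, let $E_1$ and $E_2$ be free modules of ranks $2$ and $2n-2$, with perfect alternating forms $\psi_1$ and $\psi_2$. Then $\BM_J$ is the flat closure of the generic fiber in the scheme of rank $n$ direct summands $\CF\subset E_1\oplus E_2$ that are isotropic for $p\psi_1+\psi_2$ \cite{Go03,PZ13}. The non-regular locus is closed and invariant. So it suffices to consider the closed orbit of the special fiber, where $\CF\supset E_1$.

Near such a point, $\CF\to E_1$ is surjective, and its kernel $B\subset E_2$ is an isotropic summand of rank $n-2$. The quotient $\CF/B$ is the graph of a map $\xi:E_1\to B^\perp/B$ between symplectic modules of rank two. The remaining isotropy condition is $\det\xi=-p$. So the scheme is locally the product of a smooth scheme and the hypersurface $\xi_{11}\xi_{22}-\xi_{12}\xi_{21}+p=0$. It is flat and regular, as required.
\end{proof}

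\begin{remark}\label{three}
In Theorem \ref{formula} the excess grows at most linearly with the rank. This already fails for three lattices. Take $\bG=\GL_{12m}$, $\mu=\varpi_{6m}^\vee$ and $b$ basic. Put $\varphi=b\sigma$, and choose a lattice $\Lambda$ with $\varphi^2\Lambda=t\Lambda$. Any lattice $\Lambda'$ between $\varphi^j\Lambda$ and $\varphi^{j+1}\Lambda$ satisfies $t\Lambda'\subset\varphi\Lambda'\subset\Lambda'$.

Choose a flag of type $(3m,3m)$ in $\Lambda/\varphi\Lambda$ and a flag of type $(2m,2m,2m)$ in $\varphi\Lambda/t\Lambda$. Their proper nonzero members form a chain with steps $(5m,2m,5m)$. These chains make up a subvariety of $X(\mu,b)_J$ of dimension $21m^2$, whereas $d(\mu,b)=18m^2-3m$. So the excess is at least $3m^2+3m$. We do not know its exact value.
\end{remark}

\end{document}
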